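\documentclass[aps,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\pend}{\hfill$\square$\medskip}

\begin{document}

\title{Dynamical limit on the lifetime of stable irregular transients in discontinuous map systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lattices of discontinuous maps can behave irregularly for very long times although all their Lyapunov exponents are negative. These transients have been attributed to guiding paths, which join two points of the discontinuity set, and their lifetime has been reported to grow as $\exp(cN^{\alpha})$ with $\alpha>1$ in the number $N$ of sites. In this paper we prove that no such law holds asymptotically for typical parameters. For the Crutchfield--Kaneko lattice with any rational or algebraic slope, and for all values of its additive parameter outside a set of Hausdorff dimension zero, every transient and every period is at most $\exp(CN\ln^2N)$ for large $N$. For all but an exponentially small fraction of these values, no guiding path is longer than $CN\ln^2N$. The bounds hold for all initial conditions and extend to contracting threshold networks on arbitrary graphs. In this larger class they are sharp up to one logarithm in the exponent: we construct networks whose transients last $\exp(cN\ln N)$ steps for a whole interval of thresholds.
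\end{abstract}

\maketitle

\section{Introduction}

Spatially extended systems often spend a very long time in an irregular state before they reach an attractor. In smooth systems this is usually caused by a chaotic saddle, and the transient has a positive Lyapunov exponent \cite{TelLai}. A second kind of irregular transient, called stable chaos, is linearly stable. It was discovered by Crutchfield and Kaneko in a ring of contracting discontinuous maps \cite{CK}, and was later studied in other lattices \cite{PLOK,PT} and in pulse-coupled oscillators \cite{Zillmer,Jahnke}.

The defining quantity of stable chaos is its lifetime as a function of the system size $N$. Most simulations find exponential growth, as in a cellular automaton \cite{PLOK,PT}. For the original ring, however, Ref.~\cite{CK} reported growth faster than exponential, described by a law $\exp(cN^\alpha)$ with $\alpha$ close to $3$. Counting states does not exclude this, because each site carries a real number. In fact a single site can have an arbitrarily long period, or an aperiodic attractor, when its parameter is suitably tuned.

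Several works relate the transients to the discontinuities. In Ref.~\cite{ZGL}, Zou, Guan and Lai found numerically that the distance to the basin boundary repeatedly decreases and then jumps. They explained this by \emph{guiding paths}, orbit segments with both ends on the discontinuity set, and argued that these paths become more clustered as $N$ grows. A related picture, in terms of flux tubes, was developed for spiking networks in Refs.~\cite{MW,PTW}. These works do not bound the lifetime.

The rigorous results known to us either concern a fixed dimension or contain an uncontrolled quantity. In Ref.~\cite{Cessac}, the periods of a discrete-time spiking network with contraction rate $s$ are bounded by $2^{N\ln d/\ln s}$, where $d$ is the distance from the attractor to the discontinuities. The dependence of $d$ on $N$ is left open. In Ref.~\cite{LU}, the number of itineraries is bounded polynomially for networks with a diagonal linear part and strong contraction. Asymptotic periodicity for almost every parameter was proved for interval contractions in Ref.~\cite{NPR}, and for piecewise affine contractions in any dimension in Ref.~\cite{GP}. The latter theorem varies the discontinuity hyperplanes independently, whereas in the ring they are tied to one parameter, and it does not estimate the transient in terms of $N$.

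In this paper we prove such an estimate. For typical parameters the lifetime is at most $\exp(CN\ln^2N)$, so the exponent $\alpha$ cannot exceed $1$. We also bound the length of the guiding paths and the depth of the minima of the distance sequence. The proof borrows three ideas. Excluding parameters by counting itineraries is the scheme of Refs.~\cite{NPR,GP}. Counting itineraries block by block through arrangements of hyperplanes comes from the entropy theory of piecewise affine maps \cite{Buzzi,KR}. The arithmetic separation of sums with bounded digits goes back to Garsia \cite{Garsia}. What makes the estimate uniform in $N$ is that a single arrangement serves all histories within a block, and that the block length can grow in proportion to the elapsed time.

The paper is arranged as follows. Section II introduces the models and the distance sequence, and states the main theorem. Section III proves it and also treats typical transcendental slopes. Section IV constructs a network showing that a logarithm is needed in general. Section V concludes.

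\section{The distance sequence and the lifetime of stable chaos}

We start from the ring studied in Refs.~\cite{CK,ZGL},
\begin{equation}\label{ring}
x_i(t+1)=\frac1{2r+1}\sum_{j=-r}^{r}f(x_{i+j}(t)),
\end{equation}
where $f(x)=sx+\omega\pmod 1$, $0<s<1$, $0\le\omega<1$ and $x_i\in[0,1)$. Let $A$ be the averaging matrix in Eq.~(\ref{ring}), and put $u_i=x_i-\omega/(1-s)$. Since $f$ subtracts $1$ exactly when $x\ge(1-\omega)/s$, the ring becomes a special case of
\begin{equation}\label{net}
\begin{split}
u(t+1)&=Mu(t)+Bk(t)+b,\\
k_i(t)&=\begin{cases}1,&u_i(t)\ge\theta,\\0,&u_i(t)<\theta,\end{cases}
\end{split}
\end{equation}
with
\begin{equation}\label{dict}
M=sA,\quad B=-A,\quad b=0,\quad\theta=\frac{1-s-\omega}{s(1-s)}.
\end{equation}
Thus $\omega$ only moves the threshold $\theta$, which is common to all sites.

We consider general networks (\ref{net}) with $N\ge2$ sites. We use the maximum norm and the induced matrix norm, and make two assumptions involving constants $0<s<1$, $R\ge1$ and $Q\ge2$.

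\smallskip
(A1) $\|M\|\le s$ and $\|B\|+\|b\|\le(1-s)R$.

\smallskip
(A2) For every $j\ge1$ and all vectors $d_l\in\{-1,0,1\}^N$, each component of $\sum_{l=0}^{j-1}M^lBd_l$ is either zero or at least $Q^{-j}$ in modulus.
\smallskip

By (A1), all Lyapunov exponents are at most $\ln s$, and every branch of the map sends the cube $X=[-R,R]^N$ into itself. We take initial conditions in $X$. Assumption (A2) holds whenever $QM$ and $QB$ are integer matrices, for an integer $Q$. No locality or symmetry is required.

The ring satisfies (A1) with $R=1/(1-s)$, and all its states lie in $X$. For the values $s=0.9$ and $r=1$ used in Ref.~\cite{ZGL}, we can take $R=10$ and $Q=30$ for every $N$.

More generally, the ring satisfies (A2) with $Q$ independent of $N$ for every algebraic $s$, by the usual norm argument \cite{Garsia}. Put $q=2r+1$. A component in (A2) has the form
\begin{equation}\label{xi}
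\xi=\sum_{l=0}^{j-1}\xi_ls^l,\qquad q^j\xi_l\in\mathbb Z,\quad|\xi_l|\le1.
\end{equation}
Let $s$ have degree $D$, let $S\ge1$ bound the moduli of its conjugates, and let $\nu$ be a positive integer such that $\nu s$ is an algebraic integer. Then $(\nu q)^j\xi$ is an algebraic integer whose conjugates have modulus at most $(2\nu qS)^j$. If $\xi\ne0$, its norm is a nonzero integer. Hence $|\xi|\ge(2\nu qS)^{-Dj}$.

We call $k(0),k(1),\dots$ the itinerary of the orbit. The discontinuity set $\Gamma$ consists of the points with $u_i=\theta$ for some $i$, and the distance to it is $\Delta(u)=\min_i|u_i-\theta|$. A guiding path of length $n$ is an orbit segment with $u(0)\in\Gamma$ and $u(n)\in\Gamma$.

The distance sequence of Ref.~\cite{ZGL} has a counterpart that can be written explicitly:
\begin{equation}\label{rho}
\rho(u(t))=\inf_{j\ge0}s^{-j}\Delta(u(t+j)).
\end{equation}
By induction on $j$, a perturbation of $u(t)$ smaller than $\rho(u(t))$ never changes a symbol, and it decays at least as fast as $s^j$. Therefore $\rho$ is a lower bound for the distance to the basin boundaries. Equation~(\ref{rho}) gives
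\begin{equation}\label{saw}
\rho(u(t))=\min\{\Delta(u(t)),\ \rho(u(t+1))/s\}.
\end{equation}
So $\rho$ falls by exactly the factor $s$ at each step until it equals $\Delta$, and only then can it jump. This is a sawtooth of the kind observed in Ref.~\cite{ZGL} and analyzed for spiking networks in Ref.~\cite{PTW}. We want to know how deep its teeth can be, and how long the transient can last.

For an orbit, consider the least value of $\tau+p$, with $\tau\ge0$ and $p\ge1$, such that $k(t+p)=k(t)$ for all $t\ge\tau$. It is infinite if there is no such pair. The \emph{lifetime} $T_N(\theta)$ is the supremum of this quantity over all initial conditions. It bounds both the transient and the period. After time $\tau$ the orbit is within $2Rs^{t-\tau}$ of its limit cycle, so the usual numerical definition by approximate recurrence exceeds ours by at most a constant depending on the tolerance.

\begin{theorem}\label{main}
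There is a constant $C$, depending only on $s$, $R$ and $Q$, with the following property. For every network satisfying (A1) and (A2), and every integer $n\ge CN\ln^2N$, there is a set $E_n$ of thresholds, which is a union of at most $\exp(C\sqrt{Nn}\ln n)$ intervals of length $6Rs^n$ and has measure at most $s^{n/2}$, such that for $\theta\notin E_n$:

(a) Every orbit satisfies $\rho(u(t))\ge2Rs^n$ for all $t\ge n$. In particular, no guiding path has length $n$ or more.

(b) For $t\ge n$, the symbol $k(t)$ is a fixed function of $k(t-n),\dots,k(t-1)$.

(c) Every orbit converges to a stable periodic orbit. Both $T_N(\theta)$ and the total number of periodic points are at most $\exp(CN\ln^2n)$.
\end{theorem}

With the smallest allowed $n$, the theorem says that after $O(N\ln^2N)$ steps the system is exactly a finite automaton with $\exp[O(N\ln^2N)]$ states. Its consequence for the growth law is as follows.

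\begin{corollary}\label{cor}
Let a network be given for each $N\ge2$, with $s$, $R$ and $Q$ independent of $N$. There is a constant $C'$ such that, outside a set of thresholds of Hausdorff dimension zero, $T_N$ is finite for every $N$ and
\begin{equation}\label{law}
T_N\le\exp(C'N\ln^2N)
\end{equation}
for all sufficiently large $N$. For the ring (\ref{ring}) with algebraic $s$, this holds outside a set of $\omega$ of Hausdorff dimension zero, and for every $N\ge2$,
\begin{equation}\label{mean}
\int_0^1T_N\,d\omega\le\exp(C'N\ln^2N).
\end{equation}
\end{corollary}

Hence a law $\exp(cN^\alpha)$ with $\alpha>1$ fails for almost every $\omega$. It also fails on average over $\omega$, even if the worst initial condition is chosen for each $\omega$.

\section{Dynamical limit on the lifetime}

The proof rests on a count of itineraries. A \emph{word} of length $n$ is a sequence $w=(k(0),\dots,k(n-1))$. An orbit that produces $w$ satisfies
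\begin{equation}\label{solve}
\begin{split}
u(n)&=M^nu(0)+v(w),\\
v(w)&=\sum_{l=0}^{n-1}M^{n-1-l}\,(Bk(l)+b).
\end{split}
\end{equation}
The vector $v(w)$ lies in $X$ and does not depend on $\theta$. For $u(0)\in X$ we have
\begin{equation}\label{close}
\|u(n)-v(w)\|\le Rs^n.
\end{equation}
For a closed interval $J$ of length $|J|$, let $W_n(J)$ be the set of words of length $n$ produced by some $u(0)\in X$ and some $\theta\in J$. We write $W_n(\theta)$ when $J=\{\theta\}$. Constants below depend only on $s$, $R$ and $Q$, and $\lambda=\ln(1/s)$.

The trivial bound on the number of words is $2^{Nn}$. We first show that far fewer words can start from a small cube.

\begin{lemma}\label{local}
Let $m\ge1$, and let $K\subset\mathbb R^N$ be a closed cube with $\operatorname{diam}K+|J|<Q^{-m}$. Then the pairs $(u,\theta)\in K\times J$ produce at most $(em)^{N+1}$ words of length $m$.
\end{lemma}

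\emph{Proof.} For $0\le j<m$ and a site $i$, put
\[
\varphi_{ji}(u,\theta)=(M^ju)_i-\theta.
\]
Let $w$ be the word formed by the first $j$ symbols of the orbit of $u$. By Eq.~(\ref{solve}), $k_i(j)=1$ exactly when $\varphi_{ji}(u,\theta)\ge-v_i(w)$. The history enters only on the right-hand side.

Let $V_{ji}$ be the set of the numbers $-v_i(w)$ over all words of length $j$, with $V_{0i}=\{0\}$. The vector $b$ cancels in $v(w)-v(w')$, so by (A2) distinct elements of $V_{ji}$ are at least $Q^{-m}$ apart. The image $\varphi_{ji}(K\times J)$ is an interval of length less than $Q^{-m}$. It therefore contains at most one element of $V_{ji}$, which we call $a_{ji}$ when it exists.

Suppose that two pairs in $K\times J$ give the same outcome in all the tests $\varphi_{ji}\ge a_{ji}$. We claim that they produce the same word. If their first $j$ symbols agree, then both values of $\varphi_{ji}$ are compared with the same element of $V_{ji}$. If this element lies outside $\varphi_{ji}(K\times J)$, the two comparisons agree automatically. Otherwise it equals $a_{ji}$, and they agree by hypothesis. The claim follows by induction on $j$.

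The tests define at most $Nm$ hyperplanes in $\mathbb R^{N+1}$. Lowering $\theta$ slightly moves a point off all of them without changing any outcome. Thus the number of outcomes is at most the number of open cells of the arrangement. Now $H$ hyperplanes divide $\mathbb R^{d}$ into at most $\sum_{l\le d}\binom Hl$ cells \cite{Matousek}, and
\[
\sum_{l=0}^{N+1}\binom{Nm}{l}\le m^{N+1}\Bigl(1+\frac1m\Bigr)^{Nm}\le(em)^{N+1}.
\]
This proves the lemma.\pend

An orbit that meets two of these comparisons with equality, at different times, contains a guiding path. The lemma allows any number of such paths to cluster in $K$. However they are arranged, they create only $O(N\ln m)$ bits of choice in $m$ steps.

Next we use the contraction, which confines the state to smaller cubes as time goes on and so permits longer blocks.

\begin{lemma}\label{global}
There is a constant $C_1$ such that, for integers $n\ge2$ and $1\le h\le n$, and every interval with $|J|\le Q^{-h}/2$,
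\begin{equation}\label{count}
\ln|W_n(J)|\le C_1N\Bigl(\ln n+\frac nh\Bigr)\ln n.
\end{equation}
\end{lemma}

\emph{Proof.} Put $\gamma=\lambda/(2\ln Q)$. Choose an integer $t_0$ with $\gamma t_0\ge1$ and $4Rs^{t_0/2}<1$. Let $t\ge t_0$ and $m=\min(\lfloor\gamma t\rfloor,h)$. By Eq.~(\ref{close}), all states reached at time $t$ through a given word lie in one cube of diameter
\[
2Rs^t<\tfrac12s^{t/2}=\tfrac12Q^{-\gamma t}\le\tfrac12Q^{-m}.
\]
Also $|J|\le Q^{-m}/2$. Lemma~\ref{local} applies to each of these cubes and gives
\begin{equation}\label{step}
|W_{t+m}(J)|\le(en)^{N+1}\,|W_t(J)|.
\end{equation}

We start from $|W_{t_0}(J)|\le2^{Nt_0}$ and repeat this step until $t\ge n$. At most $1+n/h$ steps have $m=h$. Each of the others multiplies $t$ by at least $1+\gamma/2$, so there are at most $1+\ln n/\ln(1+\gamma/2)$ of them. Since $|W_t(J)|$ is nondecreasing in $t$, Eq.~(\ref{count}) follows.\pend

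For a single threshold we may take $h=n$, which gives
\begin{equation}\label{single}
|W_n(\theta)|\le\exp(3C_1N\ln^2n).
\end{equation}
This holds for every $\theta$. It also bounds the number of itineraries that guiding paths of length $n$ can have.

\medskip
\emph{Proof of Theorem~\ref{main}.} We use the following elementary fact. Given $C_0$, for all large enough $C$,
\begin{equation}\label{fact}
n\ge CN\ln^2N\ \Longrightarrow\ n\ge C_0N\ln^2n.
\end{equation}
Indeed, $n/\ln^2n$ is increasing for $n\ge8$, and $\ln(CN\ln^2N)\le(2+2\ln C)\ln N$ for $N\ge2$.

Put $h=\lceil\sqrt{Nn}\,\rceil\le n$. Cover $[-4R,4R]$ by at most $16RQ^h+1$ intervals $J$ of length $Q^{-h}/2$. Let $E_n$ be the union of the intervals
\[
[\,v_i(w)-3Rs^n,\ v_i(w)+3Rs^n\,]
\]
over all these $J$, all $w\in W_n(J)$ and all sites $i$. By Eq.~(\ref{fact}) we may assume $N\ln^2n\le n$, so that $N\ln^2n\le\sqrt{Nn}\ln n$. Lemma~\ref{global} then bounds the number of intervals by
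\[
(16RQ^h+1)\,N\max_J|W_n(J)|\le\exp(C_2\sqrt{Nn}\ln n).
\]
If $n\ge C_0N\ln^2n$, the exponent is at most $C_2n/\sqrt{C_0}$. For large $C_0$, the total length of the intervals is therefore at most $s^{n/2}$. We fix $C\ge\max(3C_1,C_2)$ so that Eq.~(\ref{fact}) holds with this $C_0$.

Now let $\theta\notin E_n$. Then
\begin{equation}\label{gap}
|v_i(w)-\theta|>3Rs^n\quad\text{for all $w\in W_n(\theta)$ and all $i$}.
\end{equation}
For $|\theta|\le4R$ this follows from the construction, and for $|\theta|>4R$ it follows from $\|v(w)\|\le R$.

Take any orbit. For $t\ge n$ let $w(t)=(k(t-n),\dots,k(t-1))$. Since $u(t-n)\in X$, this word belongs to $W_n(\theta)$, and Eq.~(\ref{close}) gives $\|u(t)-v(w(t))\|\le Rs^n$. By Eq.~(\ref{gap}), $\Delta(u(t))>2Rs^n$ for all $t\ge n$, which proves (a). Moreover, $u_i(t)$ and $v_i(w(t))$ lie on the same side of $\theta$, which proves (b).

By (b), $w(t+1)$ is a function of $w(t)$. Put $P=|W_n(\theta)|$. Two of the words $w(n),\dots,w(n+P)$ coincide, say $w(n+\tau)=w(n+\tau+p)$ with $p\ge1$ and $\tau+p\le P$. Then $k(t+p)=k(t)$ for all $t\ge\tau$. Hence $T_N(\theta)\le P$.

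From time $\tau$ on, each group of $p$ steps applies the same affine contraction, so the orbit converges to a periodic sequence of points. By (a), these points are at distance at least $2Rs^n$ from $\Gamma$. They therefore form a true periodic orbit, and it attracts a neighborhood.

Finally, the $n$ symbols preceding a periodic point determine its itinerary by (b). Two periodic points with the same itinerary approach each other under iteration, and so they are equal. Thus there are at most $P$ periodic points. Together with Eq.~(\ref{single}), this proves (c).\pend

\emph{Proof of Corollary~\ref{cor}.} For the network of size $N$, with $N$ large, apply the theorem with $n=N^2$. Outside the exceptional set, $T_N\le\exp(4CN\ln^2N)$. The exceptional set consists of $\exp[O(N^{3/2}\ln N)]$ intervals of length $6Rs^{N^2}$. For every $\varepsilon>0$, the sum of the $\varepsilon$th powers of these lengths over all $N$ is finite. Hence the thresholds that are exceptional for infinitely many $N$ form a set of Hausdorff dimension zero.

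For fixed $N$, a threshold with $T_N=\infty$ lies in $E_n$ for all large $n$. Since $E_n$ consists of $e^{o(n)}$ intervals of length $6Rs^n$, these thresholds also form a set of dimension zero. A countable union of such sets has dimension zero, which proves the first assertion.

For the ring, $\theta$ is an affine function of $\omega$ with slope of modulus at least $4$. Thus dimensions are preserved, and the set of $\omega$ corresponding to $E_n$ has measure at most $s^{n/2}$. By Eq.~(\ref{fact}), there is $n_0=O(N\ln^2N)$ such that, for all $n\ge n_0$, the theorem applies and $CN\ln^2n\le\lambda n/4$. For almost every $\omega$ there is a least $n\ge n_0$ with $\theta\notin E_n$. If this $n$ exceeds $n_0$, then $\theta\in E_{n-1}$. Therefore
\[
\int_0^1T_N\,d\omega\le e^{CN\ln^2n_0}+\sum_{n>n_0}s^{(n-1)/2}s^{-n/4}.
\]
The sum is bounded by a constant, and Eq.~(\ref{mean}) follows.\pend

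Algebraic slopes include every slope written with finitely many digits, but they form a set of measure zero. For almost every slope the method gives a weaker bound, which still excludes $\alpha>2$.

\begin{proposition}\label{generic}
Fix $r$. For almost every $s\in(0,1)$ there is a constant $C''$ such that, for almost every $\omega$, the ring (\ref{ring}) satisfies $T_N\le\exp(C''N^2\ln^2N)$ for all sufficiently large $N$.
\end{proposition}

\emph{Proof.} We use a theorem of Nesterenko \cite{Nesterenko}. For almost every real $s$ there is a constant $\kappa$ such that every nonzero integer polynomial $F$ satisfies
\[
|F(s)|\ge\exp\bigl[-\kappa\,(1+\deg F+\ln\|F\|_1)^2\bigr],
\]
where $\|F\|_1$ is the sum of the moduli of the coefficients. By Eq.~(\ref{xi}), $q^j\xi=F(s)$ with $\deg F<j$ and $\|F\|_1\le jq^j$. Hence (A2) holds with $Q^{-j^2}$ in place of $Q^{-j}$, for some $Q$ depending on $s$ and $r$. Lemma~\ref{local} then holds with $Q^{-m^2}$ in place of $Q^{-m}$.

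In the proof of Lemma~\ref{global}, take $h=\lceil\sqrt{\gamma n}/2\rceil$, $|J|=Q^{-h^2}/2$ and $m=\min(\lfloor\sqrt{\gamma t}\rfloor,h)$. Then $m^2\le\gamma t$ and $m\le h$, so Eq.~(\ref{step}) remains valid. For $t_0\le t<n$ we have $m\ge\sqrt{\gamma t}/2$. Each step thus increases $\sqrt t$ by at least a constant, and $O(\sqrt n)$ steps suffice. Therefore $\ln|W_n(J)|=O(N\sqrt n\ln n)$.

The number of intervals $J$ needed to cover $[-4R,4R]$ is $s^{-n/8}e^{O(\sqrt n)}$. The set $E_n$, defined as before, has measure at most
\[
s^{7n/8}\exp[O(N\sqrt n\ln n)].
\]
For $n=\lceil C_3N^2\ln^2N\rceil$ with $C_3$ large, this is at most $s^{n/2}$, which is summable in $N$. Outside $E_n$ we have $T_N\le|W_n(\theta)|\le\exp[O(N^2\ln^2N)]$, by the argument following Eq.~(\ref{gap}). The Borel--Cantelli lemma completes the proof.\pend

\section{A network with faster than exponential transients}

The analogy with cellular automata suggests that the logarithms in Eq.~(\ref{law}) might be removed. Here we show that this is impossible for general networks (\ref{net}), even with fixed rational weights and without tuning the threshold.

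\begin{theorem}\label{lower}
For every integer $L\ge4$ there is a network with $N=5L+4$ sites, at most four inputs per site, and $s=1/2$, $R=14$, $Q=4$, with the following property. For every $\theta\in[1/4,3/4]$, an open set of initial conditions converges to a stable fixed point after a transient of at least
\[
(L+1)^L=\exp\bigl[(\tfrac15+o(1))N\ln N\bigr]
\]
steps.
\end{theorem}

That real-valued units can store more than one bit is familiar from analog computation \cite{SS}. In our network a decaying variable stores the time since its last pulse. A shared reference allows this time to be read for about $L$ steps, so three sites can hold one digit of a counter in base $L+1$.

\medskip
\emph{Proof.} A prime denotes the value at the next step, and a hat denotes the symbol of a site. We say that a site \emph{fires} when its symbol is $1$. For $1\le j\le L+1$ and $1\le i\le L$, let
\begin{equation}\label{circuit}
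\begin{aligned}
c_j'&=\hat c_j,\\
z_j'&=\tfrac12z_{j+1}-2\hat c_j,\\
y_i'&=\tfrac12y_i-4\hat e_i-\beta_i\hat g_i,\\
e_i'&=\tfrac14(y_i-z_1)-\hat e_i-\hat\ell_2,\\
g_i'&=\hat g_{i-1}+\hat e_i-1,\\
\ell_1'&=\hat\ell_1+\hat g_L,\\
\ell_2'&=2\hat\ell_2+\hat\ell_1+\hat g_L-1.
\end{aligned}
\end{equation}
Here $z_{L+2}\equiv0$ and $\hat g_0\equiv1$ are constants, $\beta_i=-1$ for odd $i$, and $\beta_i=2$ for even $i$. We have $\|M\|=1/2$, $\|B\|=6$ and $\|b\|=1$, and $4M$ and $B$ are integer matrices. Thus (A1) and (A2) hold with the stated constants. The sites $c_j$, $g_i$, $\ell_1$ and $\ell_2$ will take integer values, and so they fire exactly when they are at least $1$.

Given $\theta$, choose a multiple $a$ of $2^{-L-1}$ with
\begin{equation}\label{delta}
\tfrac54\,2^{-L}\le a-\theta\le\tfrac74\,2^{-L}.
\end{equation}
Then $0<a<1$. Start the $c_j$ at the binary digits of $a=\sum_jc_j2^{-j}$, and start the $z_j$ at their stationary values. These sites never change, and $z_1=-4a$. The remaining initial values are $e_i=1$ and $y_i=g_i=\ell_1=\ell_2=0$. With $Y_i=-y_i/4$ we have
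\begin{equation}\label{timer}
\begin{aligned}
Y_i'&=\tfrac12Y_i+\hat e_i+\tfrac14\beta_i\hat g_i,\\
e_i'&=a-Y_i-\hat e_i-\hat\ell_2.
\end{aligned}
\end{equation}
The site $g_i$ fires one step after a \emph{coincidence}, by which we mean a time at which $e_i$ and $g_{i-1}$ both fire. The orbit is unaffected by $\ell_2$ until $\ell_2$ first fires, so we first analyze it with $\hat\ell_2$ held at $0$.

We begin with the firing times of $e_i$. Suppose that $e_i$ fires at time $t$, that $g_i$ does not, and that $0\le Y_i(t)\le2^{-L}$. This is true at $t=0$. Put $\sigma=(-1)^i$ if $t$ is a coincidence, and $\sigma=0$ otherwise. By Eq.~(\ref{timer}), $Y_i(t+1)=1+Y_i(t)/2$, and $e_i$ is negative at times $t+1$ and $t+2$. Up to the next firing of $e_i$,
\[
Y_i(t+j)=2^{1+\sigma-j}+2^{-j}Y_i(t),\qquad j\ge2.
\]
The second term is at most $1/16$ of the first. Hence $Y_i(t+j)\ge2\cdot2^{-L}$ for $2\le j\le L+\sigma$, while
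\[
2^{-L}\le Y_i(t+L+1+\sigma)\le\tfrac{17}{16}\,2^{-L}.
\]
Comparing with Eq.~(\ref{delta}), we see that $e_i$ next fires at time $t+p+\sigma$, where $p=L+2$. Our suppositions hold again at that time. Throughout,
\begin{equation}\label{margin}
|e_i-\theta|\ge\tfrac3{16}\,2^{-L}.
\end{equation}
In short, $e_i$ fires every $p$ steps, and each coincidence shifts its next firing by $(-1)^i$.

We now claim that the firing times of $g_i$ form an infinite arithmetic progression with difference $(p-1)^i$. This is true for $i=0$. Assume it for $i-1$. Since $p$ and $(p-1)^{i-1}$ are coprime, a first coincidence occurs.

After a coincidence at time $t$, the site $e_i$ fires at the times $t+(-1)^i+lp$ with $l\ge1$, until the next coincidence. The site $g_{i-1}$ fires at the times $t+j(p-1)^{i-1}$ with $j\ge1$. Equality requires
\[
j(-1)^{i-1}\equiv(-1)^i\pmod p,
\]
whose least positive solution is $j=p-1$. This solution corresponds to $l\ge1$, because $(p-1)^i\ge p+(-1)^i$. The next coincidence is therefore at $t+(p-1)^i$, which proves the claim.

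The first firing of $g_L$ switches on $\ell_1$ permanently. The second, $(L+1)^L$ steps later, switches on $\ell_2$ permanently. The variables $Y_i$ are never negative, because $g_i$ can fire only just after $e_i$, when $Y_i\ge1$. So after $\ell_2$ fires, all $e_i$ are at most $a-1<0$. The $g_i$ then stop firing, the $y_i$ decay to zero, and the orbit converges to a fixed point off $\Gamma$. The symbol of $\ell_2$ changes after more than $(L+1)^L$ steps, so the transient is at least this long.

Along the whole orbit, Eq.~(\ref{margin}) holds, and every other site is either an integer or nonpositive. Hence $\rho(u(0))\ge\frac3{16}2^{-L}$. All initial conditions closer than this to $u(0)$ have the same itinerary and the same limit.\pend

By Corollary~\ref{cor} and Theorem~\ref{lower}, the largest growth of $\ln T_N$ that networks (\ref{net}) can have at typical thresholds lies between the orders $N\ln N$ and $N\ln^2N$. Theorem~\ref{lower} also shows that such networks cannot in general be replaced by automata with a bounded number of states per site, since those have transients at most exponential in $N$. The transient in this example is regular and starts from a small open set. It serves only to test the upper bound.

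\section{Conclusion}

We have shown that the guiding paths of Ref.~\cite{ZGL} obey quantitative limits. For algebraic slopes and all but an exponentially small fraction of parameters, they have length $O(N\ln^2N)$, and after a time of this order every orbit stays at least $\exp[-O(N\ln^2N)]$ away from the basin boundaries. The dynamics is then a finite automaton, and the lifetime of stable chaos is at most $\exp[O(N\ln^2N)]$. For typical $\omega$, growth of the form $\exp(cN^\alpha)$ with $\alpha>1$ in the Crutchfield--Kaneko ring can therefore occur only over a finite range of sizes.

Our results leave several questions open. They do not decide whether one prescribed value, such as $\omega=0.118$, is exceptional, and the constants are too large to constrain simulations of small rings. They give no lower bound for the ring itself, where the true growth may be simply exponential. For general networks, one factor $\ln N$ separates the two exponents. Finally, the proof uses the fact that all branches have the same linear part, so it does not cover pulse-coupled oscillators.

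\end{document}
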